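\documentclass[11pt,a4paper]{article}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\dsearch{\textnormal{\textsc{Search}}}
\newcommand\dsplit{\textnormal{\textsc{Split}}}
\newcommand\dmerge{\textnormal{\textsc{Merge}}}
\newcommand\dmakeset{\textnormal{\textsc{MakeSet}}}
\newcommand\dshift{\textnormal{\textsc{Shift}}}
\newcommand\dopen{\textnormal{\textsc{Open}}}
\newcommand\dwrap{\textnormal{\textsc{Wrap}}}
\newcommand\dpack{\textnormal{\textsc{Pack}}}
\newcommand\dfuse{\textnormal{\textsc{Fuse}}}

\title{Mergeable Dictionaries With Shifts via Elastic Tries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mergeable dictionary with shifts stores sets of integers from $\{1,\ldots,U\}$ under search, split, make-set, translation of a set by an integer, and merging of two sets that may interleave and intersect. Bille, Ettienne, and G{\o}rtz showed that $O(\lg U)$ amortized time per operation is possible, with bounds that depend only on the spans of the sets involved. Their proof is built on biased search trees.

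We give a short and self-contained proof of their theorem, including its worst-case and constant-time bounds. We store each set in a trie whose intervals need not be aligned and may stretch by a factor of three. A merge rebuilds only the intervals that overlap, and an inclusion--exclusion identity pays for the work.
\end{abstract}

\section{Introduction}

The \emph{mergeable dictionary with shifts} problem asks for a representation of a collection $\mathcal{G}$ of subsets of $\{1,\ldots,U\}$. The collection is initially empty, its sets may share elements, and the operations are as follows.

\begin{itemize}
\item $\dsearch(G,j)$: Report $\max\{x\in G \mid x\le j\}$, or report that no such element exists.
\item $\dsplit(G,j)$: Replace $G$ by the two sets $\{x\in G\mid x\le j\}$ and $\{x\in G\mid x>j\}$.
\item $\dmerge(A,B)$: Replace $A$ and $B$ by the set $A\cup B$.
\item $\dmakeset(j)$: Add the set $\{j\}$ to the collection.
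\item $\dshift(G,j)$: Replace $G$ by $\{x+j\mid x\in G\}$.
\end{itemize}
Versions of the problem arise in pattern matching on Lempel-Ziv compressed text~\cite{FT98}, in mergeable trees~\cite{GKSTW11}, and most recently in random access to LZ-End compressed text~\cite{BG26}.

The hard operation is \dmerge{}, since its inputs can interleave in any way. Farach and Thorup~\cite{FT98} cut the inputs into segments that do not interleave, and then join the segments using balanced search trees. With the logarithms of the gaps between consecutive elements as potential, they obtained $O(\lg U\lg n)$ amortized time, where $n$ is the total size of the sets. Iacono and \"Ozkan~\cite{IO10} reached $O(\lg U)$ for disjoint sets by weighting the elements by their gaps in an extended biased skip list. They mention shifts but do not analyze them. Karczmarz~\cite{Kar16} obtained $O(\lg U)$ far more simply with binary tries, but without \dshift{}.

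Bille, Ettienne, and G{\o}rtz~\cite{BEG19} proved the $O(\lg U)$ bound for all five operations, and we know of no other proof. They use the biased 2,3-trees of Bent, Sleator, and Tarjan~\cite{BST85} and extend the credit analysis of those trees. Their merge locates the segments, builds a biased tree for each, prunes duplicates, reweights the endpoints, and joins the trees in an order determined by their ranks.

\subsection{Our Results}
We give a new proof of the theorem of Bille et al. For a nonempty set $G$ write $U_G=\max(G)-\min(G)$, and put $U_\emptyset=0$. Throughout, $\lg x$ means $\log_2\max(x,2)$.

\begin{theorem}\label{thm:main}
The mergeable dictionary with shifts problem has a deterministic solution in which
\begin{itemize}
\item $\dsearch(G,j)$ and $\dsplit(G,j)$ take $O(\lg U_G)$ time, both worst-case and amortized,
\item \dmakeset{} and \dshift{} take $O(1)$ time, both worst-case and amortized, and
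\item $\dmerge(A,B)$ takes $O(\lg U_C)$ amortized time, where $C=A\cup B$.
\end{itemize}
In particular, every operation takes $O(\lg U)$ amortized time.
\end{theorem}

The structure does not need to know $U$. It only follows pointers and adds, subtracts, and compares integers of $O(\lg U)$ bits.

The proof uses no outside results. It has no segments, weights, or joins, and intersecting sets need no separate analysis. We relax the definition of a trie so that it is invariant under translation. Two relaxed tries can then be merged with constant work for each vertex whose interval overlaps an interval on the same level of the other trie. Such an interval is close to both sets. The potential measures, at every scale, how many integers are close to a set, and so it drops by a constant for each such vertex.

Several ingredients have earlier sources. The recursive merge and the split along one path follow Karczmarz~\cite{Kar16}, whose structure is the closest to ours. Keeping each vertex of level $i$ within a constant factor of a target size $b^i$ is the balance rule of weight-balanced B-trees~\cite{AV03}, which we apply to lengths of intervals. Our potential is a smoothed form of the gap potential of Farach and Thorup~\cite{FT98}, and a connection between gaps and shifted tries appears in Gupta et al.~\cite{GHSV07}.

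\subsection{Outline}
Section~\ref{sec:triemerge} recalls how ordinary tries are merged and why shifts get in the way. Section~\ref{sec:elastic} defines elastic tries, and Section~\ref{sec:ds} explains how a set is stored. Section~\ref{sec:merge} presents and analyzes the merge. Section~\ref{sec:other} treats the other four operations and completes the proof. Section~\ref{sec:space}, which is not needed for Theorem~\ref{thm:main}, makes the space linear.

\section{Trie Merge}\label{sec:triemerge}
For motivation we sketch the approach of Karczmarz~\cite{Kar16}. The binary trie of $G$ has a vertex of level $i$ for each interval $[t2^i,(t+1)2^i)$ that meets $G$. Intervals on the same level of two tries are either equal or disjoint. To merge the tries, we identify vertices with equal intervals and recurse on their children, leaving all other subtrees as they are. Each step removes a vertex. Since a split or a new singleton adds only $O(\lg U)$ vertices, the number of vertices is a suitable potential.

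A trie can be shifted in constant time by storing positions relative to the parent. Afterwards, however, its intervals may overlap those of another trie only partially, and two problems appear. First, the union of overlapping intervals has the wrong length. We solve this by allowing some slack in the lengths. Second, resolving an overlap may not remove a vertex. We solve this with a potential that depends on the sets and not on their tries.

\section{Elastic Tries}\label{sec:elastic}
All intervals are sets of consecutive integers, written $[l,r)$, and they may extend beyond the universe. An \emph{elastic trie} is a rooted tree in which each vertex $v$ has a \emph{level} and an interval $I(v)$, called its \emph{cell}, subject to two rules.
\begin{itemize}
\item A vertex of level $0$ is a leaf. Its cell consists of a single integer, its \emph{key}.
\item A vertex $v$ of level $i\ge1$ satisfies $3^i\le|I(v)|\le 3^{i+1}$ and has at least one child. Its children have level $i-1$, and their cells are disjoint and contained in $I(v)$.
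\end{itemize}
Note that the length bounds also hold on level $0$, that every cell contains a key, and that a vertex has at most $3^{i+1}/3^{i-1}=9$ children. We write $\min(v)$ and $\max(v)$ for the smallest and largest key in the subtree of $v$.

An \emph{$i$-forest} is a list of elastic tries whose roots have level $i$ and disjoint cells, ordered from left to right. It \emph{stores} the set of its keys. Any two vertices on the same level of a forest have disjoint cells.

\paragraph{Representation} A vertex $v$ records its ordered list of children and the length of its cell. It records $\min(v)$ and $\max(v)$ relative to the left endpoint of its cell. This endpoint is in turn recorded as an \emph{offset} from the left endpoint of the parent's cell, or from $0$ if $v$ is a root. Hence the cell and the extreme keys of a root are available in constant time. We restructure tries using only two primitives.
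\begin{itemize}
\item $\dopen(v)$ deletes a root $v$ of level $i\ge1$ and returns its children as an $(i-1)$-forest. Opening all roots of an $i$-forest $F$ and concatenating the results gives an $(i-1)$-forest $\dopen(F)$.
\item $\dwrap(F,I)$ takes a nonempty $(i-1)$-forest $F$ whose cells lie in an interval $I$ with $3^i\le|I|\le3^{i+1}$. It places $F$ under a new root of level $i$ with cell $I$.
\end{itemize}
Both $\dopen(v)$ and $\dwrap(F,I)$ convert at most $9$ offsets and take constant time. The slack in the lengths lets us wrap a forest that occupies a longer interval.

\begin{lemma}\label{lem:pack}
Let $i\ge 1$, and let $F$ be an $(i-1)$-forest whose cells lie in an interval $I$ with $|I|\ge3^i$. In $O(|I|/3^i)$ time we can turn $F$ into an $i$-forest $\dpack(F,I)$ that stores the same set and whose cells lie in $I$.
\end{lemma}
\begin{proof}
We cut $I$ into pieces from left to right. Let $[l,r)$ be the part that remains. If $r-l\le3^{i+1}$, it is the last piece. Otherwise let $p=l+3^i$, and if some root cell $[a,b)$ of $F$ has $a<p<b$, move $p$ to $b$. Then cut off the piece $[l,p)$.

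The root cells of $F$ have length at most $3^i$, so this piece has length between $3^i$ and $2\cdot3^i$, and what remains is longer than $3^{i+1}-2\cdot3^i=3^i$. Thus all pieces, including the last, have length between $3^i$ and $3^{i+1}$, and each root cell lies within one piece. For each piece that contains root cells, we wrap those roots using the piece as the cell. All of this takes one scan over at most $|I|/3^i$ pieces and at most $|I|/3^{i-1}$ roots.
\end{proof}

\section{Data Structure}\label{sec:ds}
The \emph{height} $h(G)$ of a set $G$ is the smallest integer $h\ge0$ with $U_G\le3^{h+1}$. Thus $h(G)=O(\lg U_G)$, and $A\subseteq G$ implies $h(A)\le h(G)$. We represent each $G\in\mathcal{G}$ by the number $h(G)$ and an $h(G)$-forest that stores $G$. The empty set has the empty forest. A merge or split computes the heights and powers of $3$ that it needs by repeated tripling, in time linear in the largest height involved.

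\begin{lemma}\label{lem:level}
Let $F$ be an $i$-forest that stores $G$, where $i\ge h(G)$. Then $F$ has at most $9$ roots. For any $i'\ge h(G)$ we can turn $F$ into an $i'$-forest that stores $G$ in $O(1+|i-i'|)$ time.
\end{lemma}
\begin{proof}
Assume that $G\neq\emptyset$ and let $m=\min(G)$. Each root cell has length at most $3^{i+1}$ and contains a key between $m$ and $m+3^{i+1}$. Hence it lies in
\[
J=[\,m-3^{i+1},\;m+2\cdot3^{i+1}\,),
\]
which has length $3^{i+2}$. So there are at most $3^{i+2}/3^i=9$ roots. We go up one level with $\dwrap(F,J)$, and if $i>h(G)$ we go down one level with $\dopen(F)$. Either step takes constant time and preserves the hypothesis of the lemma.
\end{proof}

\section{Elastic Merge}\label{sec:merge}
Merging with an empty set is trivial, so let $A$ and $B$ be nonempty. Put $C=A\cup B$ and $h=h(C)$. To perform $\dmerge(A,B)$ we compute $h$ from the extreme keys of $A$ and $B$, and we use Lemma~\ref{lem:level} to turn their forests into $h$-forests $F_A$ and $F_B$. The forest of $C$ is then $\dfuse(F_A,F_B)$, where \dfuse{} is the procedure described next.

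\subsection{Fusing Two Forests}
Let $X$ and $Y$ be $i$-forests. Call two of their roots adjacent if their cells intersect, and call the connected components of this graph \emph{clusters}. The union of the cells in a cluster is an interval, and different clusters give disjoint intervals. We find the clusters and their intervals in linear time by scanning the two sorted lists of roots together, starting a new cluster at each cell that lies to the right of all earlier cells. Algorithm~\ref{algo:fuse} treats each cluster separately. See Figure~\ref{fig:fuse} for an example.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Two $i$-forests $X$ and $Y$.}
Let $Z$ be the empty list.\;
\ForEach{cluster $K$ of $X$ and $Y$, from left to right}{
  \eIf{$K$ is a single root, or $i=0$}{
    Append one root of $K$ to $Z$.\;
  }{
    Let $I$ be the union of the cells of the roots in $K$.\;
    $F\leftarrow\dfuse(\dopen(K\cap X),\,\dopen(K\cap Y))$\;
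    Append $\dpack(F,I)$ to $Z$.\;
  }
}
\KwRet{$Z$}\;
\caption{$\dfuse(X,Y)$}\label{algo:fuse}
\end{algorithm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.24cm,y=1cm]
\node[left] at (-1,2.3) {$X$};
\foreach \l/\r in {0/20,24/38} \draw (\l,2) rectangle (\r,2.6);
\foreach \l/\r in {1/5,7/13,15/19,32/37} \draw[fill=gray!35] (\l,2.15) rectangle (\r,2.45);
\node[left] at (-1,1.4) {$Y$};
\foreach \l/\r in {14/30,42/54} \draw (\l,1.1) rectangle (\r,1.7);
\foreach \l/\r in {17/22,25/29,45/50} \draw[fill=gray!35] (\l,1.25) rectangle (\r,1.55);
\node[left] at (-1,0.1) {$Z$};
\foreach \l/\r in {0/13,13/38,42/54} \draw (\l,-0.2) rectangle (\r,0.4);
\foreach \l/\r in {1/5,7/13,15/22,25/29,32/37,45/50} \draw[fill=gray!35] (\l,-0.05) rectangle (\r,0.25);
\draw[|-|] (0,-0.5) -- node[below] {$I$} (38,-0.5);
\end{tikzpicture}
\caption{Fusing two $2$-forests, with the cells of level $1$ in gray. The three roots on the left form a cluster. Their children are fused, and $I$ is cut into new cells. The root on the right is left as it is.}
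\label{fig:fuse}
\end{figure}

\begin{lemma}\label{lem:correct}
$\dfuse(X,Y)$ returns an $i$-forest that stores the union of the sets stored by $X$ and $Y$. Its cells lie in the union of the root cells of $X$ and $Y$.
\end{lemma}
\begin{proof}
We use induction on $i$. The intervals of the clusters are disjoint and are visited in order. So it suffices to show that each cluster $K$ contributes an $i$-forest that has the keys of $K$ and lies in the interval $I$ of $K$. This is clear if $K$ is a single root. If $i=0$, any other cluster consists of two leaves with the same key, and we keep one of them. In the remaining case, by induction, $F$ is an $(i-1)$-forest that has the keys of $K$ and lies in $I$. Since $I$ contains a cell of level $i$, we have $|I|\ge3^i$, and Lemma~\ref{lem:pack} applies.
\end{proof}

\subsection{Elastic Merge Complexity}
Consider $F_A$ and $F_B$ just before they are fused. A vertex of either forest is \emph{in conflict} if its cell intersects the cell of a vertex on the same level of the other forest. Let $k_i$ be the number of vertices of level $i$ that are in conflict, and let $k=k_0+\cdots+k_h$.

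\subsubsection{Cost of fusing}

\begin{lemma}\label{lem:cost}
There is a constant $c$ such that $\dmerge(A,B)$ takes time at most $c(1+h+k)$.
\end{lemma}
\begin{proof}
Preparing $F_A$ and $F_B$ takes $O(1+h)$ time. A cluster of $s$ roots of level $i$ has $|I|\le s\cdot3^{i+1}$, so opening and packing take $O(s)$ time for this cluster. Hence a call of \dfuse{}, excluding its recursive calls, takes time linear in the number of roots passed to it. These roots are vertices of $F_A$ or $F_B$, and no vertex is passed to two calls. The first call receives at most $18$ roots. Every other call receives the children of a cluster with at least two roots, and all roots in such a cluster are in conflict. So at most $18+9k$ roots are passed in total.
\end{proof}

\subsubsection{Amortized complexity of elastic merge}

\paragraph{Potential function} For a set $G$ and $i\ge0$, define
\[
N_i(G)=\{\,y\in\mathbb{Z} \mid |y-x|<6\cdot3^i \text{ for some } x\in G\,\},
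\qquad
\phi_i(G)=\frac{|N_i(G)|}{3^i}.
\]
With $c$ as in Lemma~\ref{lem:cost}, the potentials of a set and of the collection are
\[
\phi(G)=\sum_{i=0}^{h(G)}\phi_i(G),
\qquad
\Phi(\mathcal{G})=2c\sum_{G\in\mathcal{G}}\phi(G).
\]
Then $\Phi$ is initially zero and never negative. We need two facts. First, $N_i(A\cup B)=N_i(A)\cup N_i(B)$ for all sets $A$ and $B$, so inclusion--exclusion gives
\begin{equation}\label{eq:union}
\phi_i(A)+\phi_i(B)-\phi_i(A\cup B)=\frac{|N_i(A)\cap N_i(B)|}{3^i}.
\end{equation}
Second, $|N_i(G)|\le U_G+12\cdot3^i$, and therefore
\begin{equation}\label{eq:top}
\phi_i(G)\le15\qquad\text{for all } i\ge h(G).
\end{equation}

\begin{lemma}\label{lem:drop}
$\phi(C)\le\phi(A)+\phi(B)+30h-k/2$.
\end{lemma}
\begin{proof}
Let $v$ be a vertex of level $i$ in $F_A$ whose cell intersects the cell of a vertex $u$ of level $i$ in $F_B$. The union $I(v)\cup I(u)$ is an interval of length at most $6\cdot3^i$ that contains an element of $A$ and an element of $B$. Hence $I(v)\cup I(u)\subseteq N_i(A)\cap N_i(B)$. So the cell of every level-$i$ vertex in conflict lies in $N_i(A)\cap N_i(B)$.

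At least $k_i/2$ of these vertices belong to the same forest, and their cells are disjoint and have length at least $3^i$. By~\eqref{eq:union},
\[
\phi_i(C)\le\phi_i(A)+\phi_i(B)-k_i/2.
\]
Now sum over $i=0,\ldots,h$. By~\eqref{eq:top}, the terms $\phi_i(A)$ with $i>h(A)$ add up to at most $15h$, and the same holds for $B$.
\end{proof}

By Lemmas~\ref{lem:cost} and~\ref{lem:drop}, the amortized time of $\dmerge(A,B)$ is at most
\[
c(1+h+k)+2c(30h-k/2)=c(1+61h)=O(\lg U_C).
\]

\section{Split, MakeSet, Search, and Shift}\label{sec:other}

\paragraph{Split} We first divide an $i$-forest into two $i$-forests, one with the keys at most $j$ and one with the other keys, such that every new root cell is one of the old root cells. A root with $\max(v)\le j$ goes to the left forest, and a root with $\min(v)>j$ goes to the right forest. At most one root $v$ remains, and it is not a leaf. We divide $\dopen(v)$ recursively. Both results are nonempty and lie in $I(v)$, so we can wrap each of them with the cell $I(v)$ and add it to its side.

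Applied to the forest of $G$, this takes constant time per level and gives $h(G)$-forests for the two parts $A$ and $B$. Lemma~\ref{lem:level} then lowers them to levels $h(A)$ and $h(B)$. The worst-case time is $O(1+h(G))=O(\lg U_G)$.

Every $y\in N_i(A)$ satisfies $y<j+6\cdot3^i$, and every $y\in N_i(B)$ satisfies $y>j-6\cdot3^i$. Hence~\eqref{eq:union} gives $\phi_i(A)+\phi_i(B)\le\phi_i(G)+12$. Since $h(A),h(B)\le h(G)$, summing over $i$ yields
\[
\phi(A)+\phi(B)\le\phi(G)+12(h(G)+1).
\]
The amortized time is therefore also $O(\lg U_G)$.

\paragraph{MakeSet} A singleton has height $0$, and its forest is one leaf. Creating the leaf takes constant time, and $\phi(\{j\})\le15$ by~\eqref{eq:top}. So the worst-case and amortized times are $O(1)$.

\paragraph{Search} We choose the last root $v$ with $\min(v)\le j$. If there is none, then $G$ has no element that is at most $j$. Otherwise the answer lies in the subtree of $v$, and we repeat among the children of $v$, adding up offsets as we descend, until we reach a leaf. We inspect at most $9$ vertices per level and change nothing. So the worst-case and amortized times are $O(\lg U_G)$.

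\paragraph{Shift} We add $j$ to the offsets of the at most $9$ roots, which translates all cells and keys. The rules for elastic tries, the height, and the potential are invariant under translation. So the worst-case and amortized times are $O(1)$.

\medskip
Together with Section~\ref{sec:merge}, this proves Theorem~\ref{thm:main}.

\section{Linear Space}\label{sec:space}
As described so far, a set $G$ may occupy $\Theta(|G|\lg U_G)$ words. Theorem~\ref{thm:main} makes no claim about space, but the biased trees of~\cite{BEG19} have linear size, and we can match this by path compression.

Call a vertex \emph{redundant} if it is an only child and has exactly one child. We do not store redundant vertices, so an only child may now be several levels below its parent. Each vertex records its level, and each primitive gets one extra case.
\begin{itemize}
\item In $\dwrap(F,I)$, if $F$ is a single root $u$ with an only child $w$, we discard $u$ and make $w$ the child of the new root.
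\item In $\dopen(v)$, suppose that $v$ has level $i$ and an only child $w$ of level at most $i-2$. Then $|I(w)|\le3^i\le|I(v)|$, so there is an interval $J$ of length $3^i$ with $I(w)\subseteq J\subseteq I(v)$. We take the leftmost such $J$ and return a new root of level $i-1$ with cell $J$ and only child $w$.
\end{itemize}
Both cases take constant time. Neither creates a redundant vertex, because $w$ was already an only child and so does not have exactly one child.

Repeated use of the second rule expands any stored tree into an elastic trie. On these expanded tries \dopen{} acts exactly as before, and \dwrap{} still returns an elastic trie with the prescribed keys and root cell. This is all that we used about the two primitives. \dsearch{} runs unchanged on the stored tree. Hence all time bounds continue to hold.

For nonempty $G$, fewer than $2|G|$ stored vertices are leaves or have at least two children. Every other stored vertex is the parent of one of these. So $G$ is stored in fewer than $4|G|$ vertices, each of constant size.

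\begin{thebibliography}{9}

\bibitem{AV03}
L.~Arge and J.~S. Vitter.
Optimal external memory interval management.
\emph{SIAM J. Comput.}, 32(6):1488--1508, 2003.

\bibitem{BST85}
S.~W. Bent, D.~D. Sleator, and R.~E. Tarjan.
Biased search trees.
\emph{SIAM J. Comput.}, 14(3):545--568, 1985.

\bibitem{BEG19}
P.~Bille, M.~B. Ettienne, and I.~L. G{\o}rtz.
Mergeable dictionaries with shifts.
arXiv:1901.00718, 2019.

\bibitem{BG26}
I.~Boneh and P.~Gawrychowski.
Random access to LZ-End: Faster and deterministic.
arXiv:2607.14923, 2026.

\bibitem{FT98}
M.~Farach and M.~Thorup.
String matching in Lempel-Ziv compressed strings.
\emph{Algorithmica}, 20(4):388--404, 1998.

\bibitem{GKSTW11}
L.~Georgiadis, H.~Kaplan, N.~Shafrir, R.~E. Tarjan, and R.~F. Werneck.
Data structures for mergeable trees.
\emph{ACM Trans. Algorithms}, 7(2), Article 14, 2011.

\bibitem{GHSV07}
A.~Gupta, W.-K. Hon, R.~Shah, and J.~S. Vitter.
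Compressed data structures: Dictionaries and data-aware measures.
\emph{Theoret. Comput. Sci.}, 387(3):313--331, 2007.

\bibitem{IO10}
J.~Iacono and \"O.~\"Ozkan.
Mergeable dictionaries.
In \emph{Proc. 37th ICALP}, LNCS 6198, pages 164--175, 2010. Full version: arXiv:1002.4248.

\bibitem{Kar16}
A.~Karczmarz.
A simple mergeable dictionary.
In \emph{Proc. 15th SWAT}, LIPIcs 53, pages 7:1--7:13, 2016.

\end{thebibliography}

\end{document}
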